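\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\arb}{{\rm Arb}}
\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Colouring Matroids with many Colours in Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized $p$-arboricity $\arb_p(M)$ of a matroid $M$ is the least number
of colours in a colouring of its elements that gives every circuit $C$ at least
$\min(|C|,p+1)$ colours. We prove that, for all matroids, $\arb_p(M)$ is
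polynomially equivalent to the largest density of a matroid having a shallow
subdivision in $M$. We then define bounded expansion for classes of matroids and
prove the counterpart of the low tree-depth colouring theorem: a class of
matroids representable over a fixed finite field has bounded expansion if and
only if, for each $p$, boundedly many colours suffice to give every circuit $C$
at least $\min(\lceil\log_2|C|\rceil,p+1)$ colours. This applies to every
minor closed class over that field which omits a graphic matroid. Both theorems
were proved for graphs by Ne\v set\v ril, Ossona de Mendez and Zhu, who raised
the problem for matroids and for the cuts of a graph.
\end{abstract}

\begin{keyword}
matroid \sep colouring \sep arboricity \sep bounded expansion
\MSC 05B35 \sep 05C15
\end{keyword}
\end{frontmatter}

\section{Introduction}
We study colourings of the elements of a matroid $M$ in which no circuit has too
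few colours. The matroids to be coloured are finite, non-empty and loopless; we
write $E$ for the ground set, $r$ for the rank function and $|M|=|E|$. If every
circuit has to be rainbow, the number of colours required is the size of a
largest component of $M$. If two colours on each circuit are enough, the colour
classes only have to be independent, and Edmonds' covering theorem~\cite{E1}
gives the number of colours required:
\begin{equation}
\label{eq:edmonds}
\arb(M)=\max_{\emptyset\neq A\subseteq E}\left\lceil\frac{|A|}{r(A)}\right\rceil .
\end{equation}

Ne\v set\v ril, Ossona de Mendez and Zhu~\cite{NOZ} explored the range between
these requirements for graphs. Their question makes sense for any matroid:
\begin{quote}
For a non-decreasing unbounded function $f:\bbbn\to\bbbn$ and a positive integer
$p$, find the least number $N_f(M,p)$ of colours in a colouring of $E$ which
gives each circuit $\gamma$ at least $\min(f(|\gamma|),p+1)$ colours.
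\end{quote}
For $f(x)=x$ this number is the {\em generalized $p$-arboricity} $\arb_p(M)$.
Two theorems are proved in~\cite{NOZ}. The generalized $p$-arboricity of a graph
is polynomially equivalent to the density of its shallow topological minors,
parallel edges being counted. And for $f_0(x)=\lceil\log_2x\rceil$, the numbers
$N_{f_0}(\cdot,p)$ are all bounded on a class of graphs exactly when the class
has bounded expansion. The second theorem is the edge form of the low tree-depth
colouring theorem~\cite{NO2}, on which much of the theory of sparse graphs rests.
The last section of~\cite{NOZ} asks for $\arb_p$ of a matroid, for natural classes
of matroids on which it is bounded, and for the case of the cuts of a graph.
Graphs of large girth were studied further in~\cite{BBC}.

The proofs for graphs orient edges towards vertices, or colour the vertices. A
matroid may have nothing resembling a vertex: even a union of two bases need not
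have a small cocircuit. We shall nevertheless extend both theorems.

A matroid $M'$ is a {\em subdivision} (or series extension) of a matroid $N$ if
its ground set is partitioned into non-empty {\em branches} $X_e$, $e\in E(N)$, so
that the circuits of $M'$ are the sets $\bigcup_{e\in C}X_e$ with $C$ a circuit of
$N$. Then $N$ is isomorphic to a minor of $M'$, and $|M'|-r(M')=|N|-r(N)$. We say
that $N$ is {\em $p$-shallow in $M$} if some restriction of $M$ is a subdivision
of $N$ with branches of size at most $p$. (This corresponds to depth $(p-1)/2$
in~\cite{NOZ}.) With $N$ ranging over the non-empty matroids that are $p$-shallow
in $M$, put
\begin{equation}
\mu_p(M)=\max_{N\text{ loopless}}\frac{|N|}{r(N)},\qquad
\sigma_p(M)=\max_{N\text{ simple}}\frac{|N|}{r(N)}.
\end{equation}
Formula~\eqref{eq:edmonds} reads $\arb_1(M)=\lceil\mu_1(M)\rceil$. Our first
result (Theorem~\ref{thm:arb}) provides, for each $p$, a polynomial $P_p$ such
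that every matroid, representable or not, satisfies
\begin{equation}
\label{eq:main}
\mu_p(M)^{1/p}\leq\arb_p(M)\leq P_p(\mu_p(M)).
\end{equation}

Say that a class of matroids has {\em bounded expansion} if each $\sigma_p$ is
bounded on it. Our second result (Corollary~\ref{cor:be}) is that a class of
matroids representable over a fixed finite field has bounded expansion if and
only if each $N_{f_0}(\cdot,p)$ is bounded on it. The members of such a class
can thus be split into boundedly many parts so that no $p$ parts contain a
circuit of size greater than $2^p$. Bounding the size of the circuits is
equivalent to bounding the contraction-depth, a matroid analogue of
tree-depth~\cite{DKO}. The result applies to each minor closed class over a finite
field which does not contain all graphic matroids (Corollary~\ref{cor:minor}).
For graphs, such decompositions of minor closed classes go back
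to~\cite{DDO,NO1}.

The paper is organized as follows. Section~\ref{sec:2} contains the tools.
Inequality~\eqref{eq:main} is proved in Section~\ref{sec:3} and is used in
Section~\ref{sec:4} to characterize bounded expansion. Each of these two sections
relies on one longer lemma, whose proof is deferred to Section~\ref{sec:5}.
Section~\ref{sec:6} treats the cuts of a graph. We follow~\cite{Ox} for
terminology, and we make no attempt to optimize the upper bounds.

\section{Shallow Subdivisions and Tame Families}
\label{sec:2}
Disjoint sets $X_1,\dots,X_m\subseteq E$ are {\em skew} if
$r(\bigcup X_i)=\sum r(X_i)$, that is, if each circuit in their union lies in one
of them. A set $X$ {\em touches} a set $F$ if $r(X\cup F)<r(X)+r(F)$. We regard
$M/F$ as the matroid on the whole of $E$ with rank function $r(X\cup F)-r(F)$, so
that the elements of $F$ become loops.

\begin{definition}
A matroid is {\em $(p,D)$-sparse} if for every $F\subseteq E$ there is a set
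$H(F)$ of at most $D\,r(F)$ elements which meets every set of size at most $p$
that touches $F$.
\end{definition}

\begin{lemma}
\label{lem:sparse}
If $\mu_p(M)\leq\mu$, then $M$ is $(p,(1+p\mu)^p)$-sparse.
\end{lemma}
\begin{proof}
Call {\em $F$-packing} a family $X_1,\dots,X_m$ of disjoint circuits of $M/F$ of
size at most $p$ which are skew in $M/F$ and each of which is independent in $M$.
We claim that $m\leq\mu\,r(F)$. Let $X=\bigcup X_i$. Every circuit of $M$ is a
union of circuits of $M/F$, so every circuit of $M|X$ is a union of at least two
of the $X_i$. Hence $M|X$ is a subdivision of a loopless matroid $N$ with $m$
elements. As $X$ has rank $|X|-m$ in $M/F$,
$$r(N)=r(X)-(|X|-m)=r(X)+r(F)-r(X\cup F)\leq r(F),$$
and the claim follows.

Put $F_0=F$. For $0\leq j<p$, let $H_j$ be the union of a maximal $F_j$-packing
and let $F_{j+1}=F_j\cup H_j$. Since $|H_j|\leq p\mu\,r(F_j)$, the set
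$H(F)=\bigcup H_j$ has at most $(1+p\mu)^pr(F)$ elements. Suppose that a set of
size at most $p$ touches $F$ and avoids $H(F)$. A basis of this set contains a
circuit $C_0$ of $M/F_0$. If $C_j\subseteq C_0$ is a circuit of $M/F_j$ and $j<p$,
then $C_j$ and $H_j$ are not skew in $M/F_j$, by maximality. So $C_j$ has rank at
most $|C_j|-2$ in $M/F_{j+1}$ and properly contains a circuit $C_{j+1}$ of that
matroid. This gives $|C_p|\leq0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:few}
In a $(p,D)$-sparse matroid, each element lies in at most $(pD+1)^p$ circuits of
size at most $p$.
\end{lemma}
\begin{proof}
If $F$ is a non-empty proper subset of such a circuit $C$, then $C\setminus F$
touches $F$ and so meets $H(F)$. Thus $C$ can be built from the given element in
fewer than $p$ steps, with at most $pD$ choices at each step.
\end{proof}

Let $\mathcal I$ be a non-empty family of subsets of a finite set $E$, closed
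under taking subsets. An element $e$ is {\em free over} $F\subseteq E$ if
$Y+e\in\mathcal I$ whenever $Y\subseteq F$ and $Y\in\mathcal I$. The family is
{\em $K$-tame} if, for every $F$, at most $K|F|$ elements are not free over $F$.
Notice that the intersection of a $K$-tame and a $K'$-tame family is
$(K+K')$-tame.

The next lemma is proved by Haxell's alternating tree argument~\cite{H}. It is
close in spirit to the theorem of Aharoni and Berger~\cite{AB} on colouring an
intersection of matroids (see also~\cite{AMP}), but the families we shall use are
not given as such intersections.

\begin{lemma}
\label{lem:haxell}
If $\mathcal I$ is $K$-tame for a positive integer $K$, then $E$ can be
partitioned into $2K$ members of $\mathcal I$.
\end{lemma}
\begin{proof}
For $S\subseteq E\times[2K]$ write $S_c=\{e:(e,c)\in S\}$, and say that a pair
$(e,c)$ is free over $S$ if $e$ is free over $S_c$. Directly from the definition:
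\begin{itemize}
\item[$(*)$] if $x$ is free over $S$ and $x'$ is free over $S+x$, then $x$ is free
over $S+x'$.
\end{itemize}
A {\em partial colouring} is a set $T$ of pairs with distinct elements such that
$T_c\in\mathcal I$ for all $c$. Fix a largest possible domain of a partial
colouring, and suppose that it misses an element $e_0$. A {\em configuration}
consists of a partial colouring $T$ with this domain, pairs $x_1,\dots,x_t$
($t\geq0$), and disjoint subsets $Y_1,\dots,Y_t$ of $T$, all non-empty except
possibly $Y_t$, such that for every $i$:
\begin{itemize}
\item the element of $x_i$ is $e_0$ or is the element of a pair in
$Y_1\cup\dots\cup Y_{i-1}$;
\item $x_i$ is free over $(T\setminus Y_i)\cup\{x_1,\dots,x_{i-1}\}$.
\end{itemize}
Choose a configuration with $(|Y_1|,\dots,|Y_t|,\infty)$ lexicographically least.

Assume first that no $Y_i$ is empty. Let $Y=\bigcup Y_i$ and
$S=Y\cup\{x_1,\dots,x_t\}$, so that $|S|\leq2|Y|$. There are $2K(|Y|+1)$ pairs
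whose element is $e_0$ or occurs in $Y$, and at most $2K|Y|$ pairs are not free
over $S$. Take one of the former that is free over $S$ as $x_{t+1}$, and take
$Y_{t+1}=T\setminus Y$. This is a smaller configuration.

Hence $Y_t=\emptyset$, and $x_t$ is free over $T\cup\{x_1,\dots,x_{t-1}\}$. Its
element is not $e_0$, as otherwise $T+x_t$ would be a partial colouring with a
larger domain. So it is the element of some $y\in Y_j$ with $j<t$. Replace $T$ by
$T-y+x_t$, replace $Y_j$ by $Y_j-y$, and drop all indices greater than $j$. By
$(*)$ we obtain a configuration, and it is again smaller.
\end{proof}

Our tame families will come from supermodular set functions, that is, functions
satisfying $h(X\cup Y)+h(X\cap Y)\geq h(X)+h(Y)$.

\begin{lemma}
\label{lem:super}
Let $h$ be non-decreasing and supermodular, with $h(\emptyset)=0$, and let
$\mathcal I=\{Z:h(Z)=0\}$. Every element that is not free over $F$ belongs to $F$
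or to $J=\{e:h(F+e)>h(F)\}$. If moreover, for some $\alpha>0$, the values of $h$
are multiples of $2\alpha$ and $h(Z)\leq\alpha|Z|$ for all $Z$, then $\mathcal I$
is $2$-tame.
\end{lemma}
\begin{proof}
For $Y\subseteq F$ and $e\notin F$ we have $h(Y+e)-h(Y)\leq h(F+e)-h(F)$, which
gives the first statement. For the second, supermodularity yields
$2\alpha|J|\leq h(F\cup J)\leq\alpha(|F|+|J|)$, so $|J|\leq|F|$.
\end{proof}

\section{Bounds on $\arb_p(M)$}
\label{sec:3}
The lower bound is obtained as for graphs~\cite{NOZ}.

\begin{lemma}
\label{lem:low}
Every matroid satisfies $\mu_p(M)\leq\arb_p(M)^p$.
\end{lemma}
\begin{proof}
Let $N$ be loopless and $p$-shallow in $M$. Given an optimal colouring of $M$,
label each element of $N$ by the set of colours of its branch. At most
$\arb_p(M)^p$ labels occur. A circuit of $N$ with a single label would give a
circuit of $M$ that has at most $p$ colours and is not rainbow. So each label is
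carried by at most $r(N)$ elements.
\end{proof}

For the upper bound, let $p\geq2$ and let $M$ be $(p,D)$-sparse, with $D$ an
integer. Let $\Gamma$ be the graph on $E$ in which two elements are adjacent if
some circuit of size at most $p$ contains both. We start from a colouring $c_0$
such that
\begin{itemize}
\item[(i)] every circuit with at most $p-1$ colours is rainbow;
\item[(ii)] distinct elements at distance at most $p$ in $\Gamma$ have distinct
colours.
\end{itemize}

Fix a set $I$ of $p$ colours, and let $A_1,\dots,A_p$ be the corresponding classes
in some fixed order. The circuits of size at most $p$ contained in
$A=\bigcup A_i$ form a hypergraph on $A$, whose components we call
{\em clusters}. Each cluster is rainbow. Indeed, a shortest path of $\Gamma[A]$
joining two elements of equal colour would have length at most $p$, contrary
to~(ii). Let $\Omega$ be the set of clusters, $\Omega_i$ the set of one-element
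clusters in $A_i$ ($1\leq i\leq p$), and $\Omega_0$ the set of larger clusters.
For $S\subseteq\Omega$ define
$$\nu(S)=\sum_{Q\in S}r(Q)-r\Bigl(\bigcup S\Bigr).$$
This function is integer valued, non-decreasing and supermodular. If $\nu(S)=0$,
then every circuit in $\bigcup S$ lies in a cluster and is therefore rainbow.

\begin{lemma}
\label{lem:nu}
For $1\leq i\leq p$ we have $\nu(S)\leq|S\cap\Omega_i|$.
\end{lemma}
\begin{proof}
By~(i), the circuits in $A\setminus A_i$ have size less than $p$, so the sets
$Q\setminus A_i$ ($Q\in\Omega$) are skew. A cluster in $\Omega_0$ is a union of
circuits and has at most one element in $A_i$. Hence $Q\setminus A_i$ spans $Q$
whenever $Q\notin\Omega_i$, and $\nu(\Omega\setminus\Omega_i)=0$. Adding a
one-element cluster increases $\nu$ by at most $1$.
\end{proof}

We shall refine $A_1,\dots,A_p$ in turn. The following functions express that the
choices already made leave room for the remaining ones. Put
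$\alpha_i=2^{i-p-1}$ and $g_p=\nu$, and for $i=p,\dots,2$ and $Y\subseteq\Omega$
define
\begin{equation}
\label{eq:g}
g_{i-1}(Y)=\max_{Z\subseteq\Omega_i\cup\Omega_0}\bigl(g_i(Y\cup Z)-\alpha_i|Z|\bigr).
\end{equation}
By induction, $g_i$ is non-negative and non-decreasing, and its values are
multiples of $2\alpha_i$. It is also supermodular. To see this, notice that the
pairs $(Y,S)$ with $Y\subseteq S\subseteq Y\cup\Omega_i\cup\Omega_0$ are closed
under coordinatewise union and intersection, that $g_i(S)-\alpha_i(|S|-|Y|)$ is
supermodular on them, and that $g_{i-1}(Y)$ is the maximum of this expression
over $S$.

\begin{lemma}
\label{lem:later}
If $2\leq i\leq p$ and $g_{i-1}(Y)=0$, then
$\{Z\subseteq\Omega_i\cup\Omega_0:g_i(Y\cup Z)=0\}$ is $2$-tame.
\end{lemma}
\begin{proof}
By~\eqref{eq:g}, Lemma~\ref{lem:super} applies to $h(Z)=g_i(Y\cup Z)$ with
$\alpha=\alpha_i$.
\end{proof}

The sparsity of $M$ is needed to get the process started. The next lemma is
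proved in Section~\ref{sec:5}.

\begin{lemma}
\label{lem:first}
The family $\{Z\subseteq\Omega_1\cup\Omega_0:g_1(Z)=0\}$ is $K$-tame for
$K=(2^p+1)p^2(D+1)$.
\end{lemma}

\begin{theorem}
\label{thm:arb}
For each positive integer $p$ there is a polynomial $P_p$, with non-negative
coefficients, such that every matroid $M$ satisfies
$$\mu_p(M)^{1/p}\leq\arb_p(M)\leq P_p(\mu_p(M)).$$
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:low}. We prove the upper bound by induction on
$p$, the case $p=1$ being~\eqref{eq:edmonds}. Let $p\geq2$. By
Lemma~\ref{lem:sparse} we may take $D=(1+p\lceil\mu_p(M)\rceil)^p$. By
Lemma~\ref{lem:few} the degrees of $\Gamma$ are bounded by a polynomial in $D$.
Since $\mu_{p-1}\leq\mu_p$, the product of the colouring given by induction and a
greedy colouring of the $p$th power of $\Gamma$ is a colouring $c_0$
satisfying~(i) and~(ii), whose number $n_0$ of colours is bounded by a polynomial
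in $\mu_p(M)$.

We construct colourings $c_i:E\to[n_i]$ for $i=1,\dots,p$, where
$$n_1=2Kn_0^p,\qquad n_i=4n_0^p\,n_1\cdots n_{i-1}\quad(i\geq2).$$
For a set $I$ as above and colours $s_1,\dots,s_i$, let $Y(I;s_1,\dots,s_i)$ be
the set of clusters containing, for some $j\leq i$, an element $e\in A_j$ with
$c_j(e)=s_j$. We shall ensure that
\begin{equation}
\label{eq:inv}
g_i\bigl(Y(I;s_1,\dots,s_i)\bigr)=0\qquad\text{for all }I,s_1,\dots,s_i,
\end{equation}
where the clusters and $g_i$ are those associated with $I$.

Suppose $c_1,\dots,c_{i-1}$ have been constructed. Each choice of
$I,s_1,\dots,s_{i-1}$ gives a tame family on $\Omega_i\cup\Omega_0$, by
Lemma~\ref{lem:first} if $i=1$, and by Lemma~\ref{lem:later} with
$Y=Y(I;s_1,\dots,s_{i-1})$ otherwise. Consider the sets $X\subseteq E$ such that
the clusters meeting $X\cap A_i$ form a member of this family. Distinct elements
of $A_i$ lie in distinct clusters, so these sets form a tame family on $E$ with
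the same constant. The intersection of these families over all choices is
$(n_i/2)$-tame. Lemma~\ref{lem:haxell} now provides $c_i$
satisfying~\eqref{eq:inv}.

Colour $E$ by $(c_0,c_1,\dots,c_p)$, which uses polynomially many colours. Let
$\gamma$ be a circuit with at most $p$ colours. If $c_0$ takes fewer than $p$
values on $\gamma$, then $\gamma$ is rainbow by~(i). Otherwise these values form a
set $I$ of size $p$, and $c_i$ takes a single value $s_i$ on $\gamma\cap A_i$.
Then $\gamma$ is covered by the clusters in $Y(I;s_1,\dots,s_p)$, and
\eqref{eq:inv} for $g_p=\nu$ shows that $\gamma$ is rainbow.
\end{proof}

\section{Classes of matroids with bounded expansion}
\label{sec:4}
In this section $\FF$ is a finite field. We use the following theorem of Geelen
and Whittle~\cite{GW}: for every $n$ there is $\lambda(\FF,n)$ such that each
simple $\FF$-representable matroid $N$ with no $M(K_n)$-minor satisfies
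$|N|\leq\lambda(\FF,n)\,r(N)$.

\begin{theorem}
\label{thm:necessary}
Let $f$ be non-decreasing and unbounded, and let $n\geq3$ satisfy $f(n)>p$. Then
every $\FF$-representable matroid $M$ satisfies
$\sigma_p(M)\leq\lambda(\FF,n)\,N_f(M,p)^p$.
\end{theorem}
\begin{proof}
Let $N$ be simple and $p$-shallow in $M$, and label its elements as in
Lemma~\ref{lem:low}. A circuit of $M$ with at most $p$ colours has fewer than $n$
elements. So the restriction of $N$ to any one label has no circuit of size $n$
or more, and hence no $M(K_n)$-minor. It has therefore at most
$\lambda(\FF,n)\,r(N)$ elements.
\end{proof}

For the converse we first deal with the circuits of bounded size. This is the
second lemma proved in Section~\ref{sec:5}.

\begin{lemma}
\label{lem:local}
For all $\ell$ and $\sigma$ there is $n$ such that every simple
$\FF$-representable matroid $M$ with $\sigma_\ell(M)\leq\sigma$ has an
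$n$-colouring in which each circuit $\gamma$ of size at most $\ell$ gets at least
$\log_2|\gamma|$ colours.
\end{lemma}

A long cycle of a graph can be controlled through its short subpaths. The small
subsets of a long circuit are merely independent sets, so a different argument is
needed. It is supplied by Theorem~\ref{thm:arb}.

\begin{theorem}
\label{thm:sufficient}
Let $p$ be a positive integer and let $\ell=p2^{p+1}$. For every
$\FF$-representable matroid $M$, the number $N_{f_0}(M,p)$ is bounded in terms of
$|\FF|$, $p$ and an upper bound on $\sigma_\ell(M)$.
\end{theorem}
\begin{proof}
Parallel elements may share a colour, so we assume that $M$ is simple. Let $c_0$
be given by Lemma~\ref{lem:local}. Call a circuit {\em short} if it has at most
$2^p$ elements.

Let $A$ be a non-empty union of at most $p$ classes of $c_0$. Each circuit in $A$
is short or has more than $\ell$ elements. As $\ell\geq2^{p+1}$, the short
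circuits in $A$ satisfy the circuit elimination axiom, so they are the circuits
of a matroid $M_0$ on $A$. Let $B$ be a basis of $M_0$. Every $e\in A$ is spanned
in $M_0$ by a set $B(e)\subseteq B$ of at most $2^p$ elements.

Put $k=p2^p$. The circuits of $M|B$ have more than $2k$ elements, so every
loopless matroid that is $k$-shallow in $M|B$ is simple, and
$\mu_k(M|B)\leq\sigma_\ell(M)$. By Theorem~\ref{thm:arb}, the set $B$ has a
colouring with at most $P_k(\sigma_\ell(M))$ colours in which the union of any $k$
classes is independent in $M$. Let $c_A(e)$ be the set of colours of $B(e)$ for
$e\in A$, and let $c_A(e)=\emptyset$ for $e\notin A$.

Colour $E$ by the product of $c_0$ and all the $c_A$. Let $\gamma$ be a circuit
with at most $p$ colours. It suffices to show that $\gamma$ is short, for then
$c_0$ gives it at least $\log_2|\gamma|$ colours. Choose $A$ containing $\gamma$.
The set $B'=\bigcup_{e\in\gamma}B(e)$ meets at most $k$ classes of the colouring
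of $B$, so it is independent in $M$. It is also a basis of $M_0|(\gamma\cup B')$.
If $\gamma$ is not short, it is independent in $M_0$ and extends to another basis
$B''$ of this restriction. Circuits of $M_0$ are circuits of $M$, so $B''$ spans
$B'$ in $M$. This is impossible, because $r(B'')<|B''|=|B'|=r(B')$.
\end{proof}

\begin{corollary}
\label{cor:be}
For a class $\mathcal C$ of $\FF$-representable matroids, the following are
equivalent:
\begin{enumerate}
\item for some non-decreasing unbounded $f$ and every $p$, we have
$\sup_{M\in\mathcal C}N_f(M,p)<\infty$;
\item for $f_0(x)=\lceil\log_2x\rceil$ and every $p$, we have
$\sup_{M\in\mathcal C}N_{f_0}(M,p)<\infty$;
\item $\mathcal C$ has bounded expansion.
\end{enumerate}
\end{corollary}
The logarithm is best possible already for graphs~\cite{NOZ}. Comparing
Corollary~\ref{cor:be} with its counterpart in~\cite{NOZ}, we also see that a
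class of graphs has bounded expansion exactly when its class of cycle matroids
does.

\begin{corollary}
\label{cor:minor}
A minor closed class of $\FF$-representable matroids satisfies the conditions of
Corollary~\ref{cor:be} if and only if it does not contain all graphic matroids.
\end{corollary}
\begin{proof}
If the class omits a graphic matroid, it omits some $M(K_n)$, and then
$\sigma_p\leq\lambda(\FF,n)$ on the class for every $p$. On the other hand,
$\sigma_1(M(K_n))\geq n/2$.
\end{proof}

On a class with bounded expansion, $\arb_p$ is governed by a single obstruction.
Let $\theta_p(M)$ be the largest $t$ such that the uniform matroid $U_{1,t}$ is
$p$-shallow in $M$.

\begin{corollary}
\label{cor:theta}
Every matroid satisfies
$\theta_p(M)^{1/p}\leq\arb_p(M)\leq P_p\bigl(\sigma_p(M)\,\theta_p(M)\bigr)$. In
particular, $\arb_p$ is uniformly bounded on the $\FF$-representable matroids with
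no $M(K_n)$-minor and no circuit of size at most $2p$.
\end{corollary}
\begin{proof}
If $N$ is loopless and $p$-shallow in $M$, then so are its simplification and its
parallel classes. Hence $\theta_p\leq\mu_p\leq\sigma_p\theta_p$. If all circuits
have more than $2p$ elements, then $\theta_p=1$.
\end{proof}

The matroids $U_{2,n}$ show that the first condition of Corollary~\ref{cor:be}
does not imply the third for arbitrary matroids. We do not know about the reverse
implication.
\begin{problem}
Is $N_{f_0}(\cdot,p)$ bounded on every class of matroids with bounded expansion,
with no assumption of representability?
\end{problem}

\section{Proofs of Lemmas~\ref{lem:first} and~\ref{lem:local}}
\label{sec:5}

\noindent{\bf Proof of Lemma~\ref{lem:first}.}
Give weight $\alpha_j$ to the clusters in $\Omega_j$ for $2\leq j\leq p$, give
weight $\alpha_2=2^{1-p}$ to those in $\Omega_0$, and write $\alpha(Z)$ for the
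total weight of $Z$. Unfolding~\eqref{eq:g} gives
$$g_1(Y)=\max\{\nu(S)-\alpha(S\setminus Y):\ Y\subseteq S\subseteq
Y\cup(\Omega\setminus\Omega_1)\}.$$
In particular $g_1(\emptyset)=0$, by Lemma~\ref{lem:nu}.

Fix $F\subseteq\Omega_1\cup\Omega_0$, and let $J$ be the set of the clusters
$Q\in\Omega_1\cup\Omega_0$ with $g_1(F+Q)>g_1(F)$. By Lemma~\ref{lem:super} it is
enough to prove that $|F\cup J|\leq K|F|$. In what follows, $S$ ranges over the
sets with $F\subseteq S\subseteq F\cup(\Omega\setminus\Omega_1)$. They satisfy
$\nu(S)\leq|F|$. The function $h(S)=\nu(S)-\alpha(S\setminus F)$ is supermodular
on them, with maximum $g=g_1(F)\geq0$. The union $S_0$ of its maximizers is
therefore a maximizer.

Call $S$ {\em good} if $h(S)>g-1$. For $S$ good and any $S'$ we have
\begin{equation}
\label{eq:good}
h(S'\cup S)\geq h(S')+h(S)-h(S'\cap S)>h(S')-1.
\end{equation}
Start with $S^*=S_0$, and replace $S^*$ by $S^*\cup S$ as long as some good $S$
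satisfies $\nu(S^*\cup S)>\nu(S^*)$. There are at most $|F|$ steps. At the end
$h(S^*)\geq-|F|$, so $\alpha(S^*\setminus F)\leq2|F|$ and
$|S^*|\leq(2^p+1)|F|$. Moreover, \eqref{eq:good} shows that
$\alpha(S\setminus S^*)<1$ for every good $S$.

If $Q\in J\cap\Omega_0$, then $h(S)+\alpha_2>g$ for some $S$ containing $Q$. The
values of $h$ are multiples of $\alpha_2$, so this $S$ is a maximizer. Thus
$F\cup(J\cap\Omega_0)\subseteq S^*$.

It remains to count $J\cap\Omega_1$. Put $X^*=\bigcup S^*$ and
$X'=X^*\cup H(X^*)$, so that $r(X')\leq(D+1)p|S^*|$. For $2\leq j\leq p$ let $B_j$
be the union of the clusters outside $\Omega_1\cup\Omega_j$. We claim that each
$\{e\}\in J\cap\Omega_1$ satisfies $e\in\cl(X'\cup B_j)$ for some $j$.

Indeed, there is $S$ with $\nu(S+\{e\})-\alpha(S\setminus F)>g$. Hence $S$ is good
and $\bigcup S$ spans $e$. Let $Z=S\setminus S^*$. If $Z$ misses some $\Omega_j$
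with $2\leq j\leq p$, the claim holds. Otherwise, since $\alpha(Z)<1$ and
$\alpha_2+\dots+\alpha_p=1-\alpha_2$, the set $Z$ consists of exactly one cluster
$\{e_j\}$ from each of $\Omega_2,\dots,\Omega_p$. The set $\{e,e_2,\dots,e_p\}$ is
independent, as its elements lie in distinct clusters. It touches $X^*$, because
$X^*\cup\{e_2,\dots,e_p\}$ spans $e$. So $e$ or some $e_j$ belongs to $H(X^*)$, and
the claim holds again.

By Lemma~\ref{lem:nu}, $\nu(\Omega\setminus\Omega_j)=0$, so $\bigcup\Omega_1$ is
independent in $M/B_j$. At most $r(X')$ of its elements can therefore lie in
$\cl(X'\cup B_j)$. Altogether,
$|F\cup J|\leq|S^*|+(p-1)(D+1)p|S^*|\leq K|F|$.
\qed

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:local}.}
The proof is a linear version of the fraternal augmentations
of~\cite{NO2,NOZ} and of the vertex orderings of~\cite{Zhu}. A flag of subspaces
takes the place of the ordering, and a linear map takes the place of the vertex
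colouring.

Identify $E$ with a spanning set of vectors in a space $V$ over $\FF$. We write
$\spn{X}$ for the span of $X$, and call a one-dimensional subspace a {\em point}.
For $x\in\FF^E$ let $\partial x=\sum_ex_e\,e$ and $|x|=|\supp x|$. Given a
subspace $W$, call $x$ a {\em $W$-cycle} if $\partial x\in W$, and a
{\em $W$-circuit} if it is a non-zero $W$-cycle of minimal support. We use three
elementary facts.
\begin{itemize}
\item A $W$-cycle supported in the support of a $W$-circuit is a multiple of it.
\item If $x$ is a $W$-circuit and $\partial x\in W'\subseteq W$, then $x$ is a
$W'$-circuit.
\item A $W$-cycle $x$ is a sum of linearly independent $W$-circuits supported in
$\supp x$: repeatedly subtract a $W$-circuit lying in the current support, scaled
so as to cancel a coordinate.
\end{itemize}
For $1\leq j\leq\ell$ let
$$T_j(W)=\{\spn{\partial x}:\ x\text{ is a $W$-circuit},\ |x|\leq j,\
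\partial x\neq0\}.$$

A finite family of vectors is {\em $K$-dispersed} if, for every subspace $U$ of
the ambient space, some set of at most $K\dim U$ of its members meets every
subfamily of size at most $\ell$ whose span contains a non-zero vector of $U$. This
property passes to subfamilies, and it implies that the matroid of the family is
$(\ell,K)$-sparse. We apply it to sets of points by choosing representatives.

\begin{claim}
\label{cl:contract}
Let $\mathcal P_1,\dots,\mathcal P_\ell$ be finite families of vectors in a space
$W$, and let $0<\varepsilon_j<1$. There is a subspace $W'$ with
$\dim W'\leq2\sum_j\varepsilon_j|\mathcal P_j|$ such that each $\mathcal P_j$ is
$\ell\lceil\varepsilon_j^{-\ell}\rceil$-dispersed in $W/W'$.
\end{claim}
\begin{proof}
Let $R_j$ contain each member of $\mathcal P_j$ independently with probability
$\varepsilon_j$. Choose $W'$ minimizing
$$\Phi(W')=\tfrac12\dim W'+\sum_j\mathbb E\dim\bigl((\spn{R_j}+W')/W'\bigr).$$
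The bound on $\dim W'$ follows from $\Phi(W')\leq\Phi(0)$.

We now work in $W/W'$. Fix $j$, and put $\eta=\varepsilon_j^\ell$ and
$k=\lceil1/\eta\rceil$. It suffices to show that no subspace $U$ admits more than
$k\dim U$ disjoint subfamilies $X_i\subseteq\mathcal P_j$ of size at most $\ell$
with non-zero vectors $v_i\in\spn{X_i}\cap U$, since the union of a maximal
collection of such subfamilies is then the required set.

Take a counterexample $U$ of least dimension. A proper subspace $U'$ of $U$
contains at most $k\dim U'$ of the $v_i$, so at least $k(\dim U-\dim U')$ of them
lie outside it. This is the condition of Edmonds' packing theorem~\cite{E2} for
the family $(v_i)$ to contain $k$ disjoint bases of $U$. Keep $v_i$ when
$X_i\subseteq R_j$; these events are independent and have probability at least
$\eta$. Reveal the $k$ bases one after another. Each of them multiplies the
expected codimension in $U$ of the span of the kept vectors by at most $1-\eta$.
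Hence
$$\mathbb E\dim(\spn{R_j}\cap U)\geq\bigl(1-(1-\eta)^k\bigr)\dim U>\tfrac12\dim U.$$
Replacing $W'$ by the preimage of $U$ decreases $\Phi$, a contradiction.
\end{proof}

Consider subspaces $V=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_t$. A vector in
$W_s\setminus W_{s+1}$ has {\em level} $s$. For $s<t$, the {\em layer} $L_{s,j}$
is the set of the points of $T_j(W_s)$ not contained in $W_{s+1}$. We view it as a
matroid represented in $W_s/W_{s+1}$, where distinct points may be parallel. For a
subspace $U$ of $V$, let $U_s$ be the image of $U\cap W_s$ in $W_s/W_{s+1}$. Then
$\sum_{s<t}\dim U_s=\dim U-\dim(U\cap W_t)$.

The points of a circuit of $L_{s,j}$ have, up to a scalar, a unique non-trivial
linear combination lying in $W_{s+1}$. If this vector is non-zero, the point it
spans is the {\em residue} of the circuit. A {\em $j$-cell} is a single point of
some $L_{s,j}$, or a circuit of size at most $\ell$ in some $L_{s,j}$; its level is
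$s$ and its {\em rank} is its rank in the layer. A {\em $j$-chain} is a sequence
$(C_1,\dots,C_m)$ of $j$-cells, $1\leq m\leq\ell$, in which each $C_i$ with $i<m$
has a residue, and this residue belongs to $C_{i+1}$. Levels increase along a
chain. If all the layers $L_{s,j}$ are $K$-dispersed, then by Lemma~\ref{lem:few}
a given point belongs to the first cell of at most
$$b(K)=\bigl((\ell K+1)^\ell+2\bigr)^\ell$$
$j$-chains.

\begin{claim}
\label{cl:split}
Let $y$ be a $W_s$-circuit with $\partial y\notin W_{s+1}$, and let $w$ be a
$W_{s+1}$-circuit whose support meets $\supp y$. Suppose that
$X=\supp y\cup\supp w$ has size at most $j\leq\ell$, and that every
$W_{s+1}$-cycle supported in $X$ is a multiple of $w$. Then $w=y_1+\dots+y_k$,
where $k\geq2$, $y_1$ is a multiple of $y$, the $y_a$ are $W_s$-circuits with
supports properly contained in $X$, and the points $\spn{\partial y_a}$ form a
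$(j-1)$-cell of level $s$ and rank $k-1$. If $\partial w\neq0$, this cell has
residue $\spn{\partial w}$.
\end{claim}
\begin{proof}
Choose a multiple $y_1$ of $y$ that agrees with $w$ at some
$e\in\supp y\cap\supp w$. Write $w-y_1$ as a sum of linearly independent
$W_s$-circuits $y_2,\dots,y_k$ supported in $X-e$. Then $y_1,\dots,y_k$ are
linearly independent, so $k\leq\ell$. As $w$ is not a multiple of $y$, we have
$k\geq2$ and $\supp y\neq X$. If $\sum\lambda_a\partial y_a\in W_{s+1}$, then
$\sum\lambda_ay_a$ is a multiple of $w$, so all the $\lambda_a$ are equal. Hence
the points $\spn{\partial y_a}$ lie in $L_{s,j-1}$. They are distinct and form a
circuit there, unless $k=2$ and $\partial w=0$, in which case they coincide.
\end{proof}

\begin{claim}
\label{cl:climb}
Let $x$ be a $W_t$-circuit with $|x|\leq j\leq\ell$ and $\partial x\neq0$. Let
$s<t$, and let $y$ be a $W_s$-circuit supported in $\supp x$ with
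$\partial y\notin W_{s+1}$. Then there is a $(j-1)$-chain whose first cell
contains $\spn{\partial y}$ and whose last cell has residue $\spn{\partial x}$.
\end{claim}
\begin{proof}
Notice that $\supp x$ is independent in $M$. As $x$ is a $W_{s+1}$-cycle, some
$W_{s+1}$-circuit $w$ supported in $\supp x$ has a support meeting $\supp y$.
Choose it with $X=\supp y\cup\supp w$ minimal. Since $w$ is not a multiple of $y$,
there is $e\in\supp w\setminus\supp y$. If a $W_{s+1}$-cycle supported in $X$ were
not a multiple of $w$, we could cancel $e$ and find a $W_{s+1}$-circuit supported
in $X-e$. Its support would not be contained in $\supp w$, so it would meet
$\supp y$, contrary to the choice of $w$.

Thus Claim~\ref{cl:split} gives a cell containing $\spn{\partial y}$ with residue
$\spn{\partial w}$. If $\partial w\in W_t$, then $w$ is a multiple of $x$ and we
are done. Otherwise $\partial w$ has a level $s'$ with $s<s'<t$, and $w$ is a
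$W_{s'}$-circuit; we continue with $w$ in place of $y$. The cells obtained have
distinct levels and lie in $\spn{\supp x}$, so there are at most $\ell$ of them.
\end{proof}

\begin{claim}
\label{cl:density}
We have $|T_1(W_t)|\leq\sigma\dim W_t$. If $2\leq j\leq\ell$ and the layers
$L_{s,j-1}$ are $K$-dispersed for all $s<t$, then
$|T_j(W_t)|\leq\sigma\bigl(1+\ell K\,b(K)\bigr)\dim W_t$.
\end{claim}
\begin{proof}
The first statement holds because $T_1(W_t)$ corresponds to the simple restriction
of $M$ to $E\cap W_t$. For the second, choose for each $v\in T_j(W_t)$ a
$W_t$-circuit $x_v$ with $|x_v|\leq j$ and $v=\spn{\partial x_v}$, and let
$X_v=\supp x_v$. Take a maximal set $\mathcal F\subseteq T_j(W_t)$ such that the
spans of the $X_v$, $v\in\mathcal F$, form a direct sum in $V/W_t$. These $X_v$ are
disjoint: a common element of two of them would lie in $W_t$, so both would
consist of that element alone. The linear relations on their union are exactly
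the vectors $\sum\lambda_vx_v$ with $\sum\lambda_v\partial x_v=0$. So the simple
matroid of the points in $\mathcal F$ is $\ell$-shallow in $M$, and
$|\mathcal F|\leq\sigma\dim W_t$.

Let $U$ be spanned by $W_t$ and the $X_v$, $v\in\mathcal F$. For $s<t$, let
$H_s\subseteq L_{s,j-1}$ be the set that dispersion associates with $U_s$. Then
$$\sum_s|H_s|\leq K\dim(U/W_t)\leq K\ell\sigma\dim W_t.$$
Let $v\in T_j(W_t)\setminus\mathcal F$. By maximality, $\spn{X_v}\cap U$ contains a
vector $u$ of some level $s<t$. We can write $u$ as a sum of at most $\ell$ vectors
$\partial y$, where each $y$ is a $W_s$-circuit supported in $X_v$. Those $y$ with
$\partial y\notin W_{s+1}$ are not multiples of the $W_s$-cycle $x_v$, so they
satisfy $|y|<j$ and give points of $L_{s,j-1}$. The span of these points in
$W_s/W_{s+1}$ contains the image of $u$, so one of them belongs to $H_s$. By
Claim~\ref{cl:climb}, $v$ is the last residue of a $(j-1)$-chain whose first cell
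meets $H_s$. There are at most $b(K)\sum_s|H_s|$ such chains.
\end{proof}

We can now build the flag. Put $d_1=\sigma$, and define successively
$$\varepsilon_j=\frac1{4\ell d_j},\qquad
K_j=\ell\lceil\varepsilon_j^{-\ell}\rceil,\qquad
d_{j+1}=\sigma\bigl(1+\ell K_j\,b(K_j)\bigr).$$
Suppose that $W_0,\dots,W_t$ have been chosen, with $W_t\neq0$, so that $L_{s,j}$
is $K_j$-dispersed for all $s<t$ and $j\leq\ell$. Claim~\ref{cl:density} gives
$|T_j(W_t)|\leq d_j\dim W_t$ for every $j$. Claim~\ref{cl:contract}, applied to
these sets, gives a subspace $W_{t+1}$ of $W_t$ of at most half its dimension such
that each $L_{t,j}$ is $K_j$-dispersed. We continue until $W_t=0$. From now on,
cells and chains are $\ell$-cells and $\ell$-chains of this flag, and $K=K_\ell$.

Let $R$ be the set of all vectors $u$ for which there is a chain
$(C_1,\dots,C_m)$ such that $u\in\spn{C_1\cup\dots\cup C_m}$ and $u$ has the same
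level as $C_1$. Let $U$ be a subspace of $V$. If such a vector $u$ lies in $U$ and
has level $s$, then the span of $C_1$ in $W_s/W_{s+1}$ contains a non-zero vector
of $U_s$. So $C_1$ meets a set of at most $K\dim U_s$ points that depends only on
$U$ and $s$. Summing over $s$, we get
$$|R\cap U|\leq a\dim U,\qquad\text{where }a=K\,b(K)\,|\FF|^{\ell^2}.$$
By~\eqref{eq:edmonds}, $R$ is a union of $a$ linearly independent sets. Choose for
each of them a linear form equal to $1$ on it, as in the usual bound for the
critical problem of Crapo and Rota~\cite{CR}. Together these forms give a linear
map $\varphi:V\to\FF^a$ that vanishes nowhere on $R$. We colour each $e\in E$ by
$\varphi(e)$, using at most $n=|\FF|^a$ colours.

If the cells of a chain $(C_1,\dots,C_m)$ have ranks $\rho_1,\dots,\rho_m$, then
\begin{equation}
\label{eq:rank}
\dim\varphi\bigl(\spn{C_1\cup\dots\cup C_m}\bigr)\geq\rho_1+\dots+\rho_m.
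\end{equation}
Indeed, pick in each $C_i$ representatives of $\rho_i$ points that are independent
in the layer. Consider a non-trivial combination of all these vectors, and let
$C_i$ be the first cell it involves. The combination has the level of $C_i$, so
the chain $(C_i,\dots,C_m)$ shows that it belongs to $R$, and $\varphi$ does not
vanish on it.

Finally, let $\gamma$ be a circuit of $M$ with $|\gamma|\leq\ell$. It is the
support of a $W_t$-circuit $w$. Since $|w|\geq2$, this vector is not a
$W_0$-circuit. So there is $s<t$ such that $w$ is a $W_{s+1}$-circuit and not a
$W_s$-circuit. Take a $W_s$-circuit $y$ with $\supp y\subsetneq\supp w$; then
$\partial y\notin W_{s+1}$. Claim~\ref{cl:split} gives $w=y_1+\dots+y_k$ and a cell
of rank $k-1$. Some $y_i$ satisfies
$$|w|>|y_i|\geq|w|/k\geq|w|/2^{k-1}.$$
Repeat the step with $y_i$ and $s$ in place of $w$ and $t$, until the support has a
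single element. Each new cell has its residue in the preceding one. Read
backwards, the cells therefore form a chain inside $\spn\gamma$, and their ranks
satisfy $2^{\rho_1+\dots+\rho_m}\geq|\gamma|$. By~\eqref{eq:rank}, the colours of
the elements of $\gamma$ span a space of dimension at least $\log_2|\gamma|$, so
there are at least that many of them.
\qed

\section{The Dual Version}
\label{sec:6}
The circuits of the cographic matroid $M^*(G)$ are the {\em bonds}, or minimal
edge cuts, of the multigraph $G$. Bridges impose no condition, so we take $G$
connected and bridgeless, and write $\arb_p^\star(G)=\arb_p(M^*(G))$. Cographic
matroids are binary and closed under minors. A simple one comes from a graph of
minimum degree at least $3$, so its size is at most three times its rank. Hence
$\sigma_p(M^*(G))\leq3$ for all $G$ and $p$, and Theorem~\ref{thm:sufficient}
applies with no sparsity assumption on $G$.

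\begin{proposition}
For each $p$ there is $n$ such that the edges of every graph can be coloured with
$n$ colours so that each bond $\omega$ gets at least
$\min(\lceil\log_2|\omega|\rceil,p+1)$ colours.
\end{proposition}

It is shown in~\cite{NOZ} that $\arb_p^\star$ is bounded on $(2p+1)$-edge
connected graphs, and unbounded on long cycles whose edges have multiplicity $p$.
Examples of this kind turn out to be the only obstruction. Let $L_p(G)$ be the
largest $t\geq3$ such that contracting a set of edges of $G$, and deleting none,
gives a cycle of length $t$ with all multiplicities at most $p$. Put $L_p(G)=1$ if
there is no such $t$.

\begin{proposition}
For every $G$ and $p$ we have
$$L_p(G)^{1/p}\leq\arb_p^\star(G)\leq P_p\bigl(3L_p(G)+3\bigr).$$
\end{proposition}
\begin{proof}
The restrictions of $M^*(G)$ are the cographic matroids of the contractions of
$G$. For $t\geq3$, the dual of a subdivision of $U_{1,t}$ is obtained from a
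circuit of size $t$ by replacing its elements with parallel classes, namely the
branches. A connected graph with such a cycle matroid is a cycle of length $t$
with multiple edges. Hence $L_p(G)\leq\theta_p(M^*(G))\leq L_p(G)+1$, and
Corollary~\ref{cor:theta} gives both bounds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} R.~Aharoni and E.~Berger, The intersection of a matroid and a
simplicial complex, Trans. Amer. Math. Soc. 358 (2006), 4895--4917.
\bibitem{AMP} S.~Arndt, B.~Moseley, K.~Pruhs, C.~Swamy and M.~Zlatin,
Approximation algorithms for matroid-intersection coloring with applications to
Rota's basis conjecture, arXiv:2604.03735.
\bibitem{BBC} T.~Bartnicki, B.~Bosek, S.~Czerwi\'nski, M.~Farnik, J.~Grytczuk and
Z.~Miechowicz, Generalized arboricity of graphs with large girth, Discrete Math.
342 (2019), 1343--1350.
\bibitem{CR} H.~Crapo and G.-C.~Rota, On the Foundations of Combinatorial Theory:
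Combinatorial Geometries, MIT Press, 1970.
\bibitem{DDO} M.~DeVos, G.~Ding, B.~Oporowski, D.~Sanders, B.~Reed, P.~Seymour and
D.~Vertigan, Excluding any graph as a minor allows a low tree-width 2-coloring,
J. Combin. Theory Ser. B 91 (2004), 25--41.
\bibitem{DKO} M.~DeVos, O.~Kwon and S.~Oum, Branch-depth: generalizing tree-depth
of graphs, European J. Combin. 90 (2020), 103186.
\bibitem{E1} J.~Edmonds, Minimum partition of a matroid into independent subsets,
J. Res. Nat. Bur. Standards 69B (1965), 67--72.
\bibitem{E2} J.~Edmonds, Lehman's switching game and a theorem of Tutte and
Nash-Williams, J. Res. Nat. Bur. Standards 69B (1965), 73--77.
\bibitem{GW} J.~Geelen and G.~Whittle, Cliques in dense GF$(q)$-representable
matroids, J. Combin. Theory Ser. B 87 (2003), 264--269.
\bibitem{H} P.~Haxell, A condition for matchability in hypergraphs, Graphs Combin.
11 (1995), 245--248.
\bibitem{NO1} J.~Ne\v set\v ril and P.~Ossona de Mendez, Tree-depth, subgraph
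coloring and homomorphism bounds, European J. Combin. 27 (2006), 1022--1041.
\bibitem{NO2} J.~Ne\v set\v ril and P.~Ossona de Mendez, Grad and classes with
bounded expansion I. Decompositions, European J. Combin. 29 (2008), 760--776.
\bibitem{NOZ} J.~Ne\v set\v ril, P.~Ossona de Mendez and X.~Zhu, Colouring edges
with many colours in cycles, J. Combin. Theory Ser. B 109 (2014), 102--119;
arXiv:1108.1616.
\bibitem{Ox} J.~Oxley, Matroid Theory, second edition, Oxford University Press,
2011.
\bibitem{Zhu} X.~Zhu, Colouring graphs with bounded generalized colouring number,
Discrete Math. 309 (2009), 5562--5568.
\end{thebibliography}
\end{document}
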